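\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asser}[theorem]{Assertion}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\renewcommand{\Cap}{{\rm cap}}

\begin{document}

\title[Metastability in degenerate potential fields]{Metastability of reversible random walks in degenerate potential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Xi\subset\bb R^d$ be a bounded domain and let $X_N(t)$ be the walk on $\Xi\cap N^{-1}\bb Z^d$ which moves from $x$ to a neighbor $y$ at rate $e^{-N[F(y)-F(x)]/2}$. Landim, Misturini and Tsunoda proved that its motion among the wells of $F$ converges to a finite Markov chain when the minima and the saddles are non-degenerate. We prove this convergence for every confining real-analytic potential, in every dimension and with no condition on the critical set. More generally, it holds for potentials definable in $\bb R_{\rm an,exp}$. The main step shows that all capacities are asymptotic to definable functions of $N$. The result fails for $C^\infty$ potentials, and the power of $N$ in the Eyring--Kramers prefactor may be irrational for a polynomial in two variables.
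\end{abstract}

\maketitle

\section{Introduction}

Landim, Misturini and Tsunoda \cite{lmt} proved that a reversible random walk in a potential field $F$, observed in the appropriate time-scales, behaves as a Markov chain on a finite graph whose vertices are the wells of $F$. Non-reversible walks were treated in \cite{ls}, and the whole hierarchy of time-scales was encoded in a large deviations rate functional in \cite{lmsau}. These works assume that the minima and the saddle points are non-degenerate. As in Bovier, Eckhoff, Gayrard and Klein \cite{begk}, the equilibrium potential near a saddle is then close to an explicit function of one coordinate.

Degenerate potentials have been examined mostly for diffusions. The exponential order of the time-scales is known in great generality \cite{lnv}. Sharp asymptotics have been obtained for saddles with a prescribed local form: the non-quadratic saddles of Berglund and Gentz \cite{bg}, the non-branching convex-concave saddles of Avelin, Julin and Viitasaari \cite{ajv}, the Morse--Bott manifolds of Assal, Bony and Michel \cite{abm}, and the diagonal monomial forms of Delande \cite{del}. Recently, Wang and Zhu \cite{wz} allowed arbitrary real-analytic wells, joined by one non-degenerate saddle.

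In this article no local form is prescribed. The first main result, Theorem \ref{t1}, states that for every real-analytic potential the capacities between wells are asymptotic to functions of $N$ which lie in a Hardy field. Their ratios therefore converge. The second one, Theorem \ref{t2}, extends the convergence theorem of \cite{lmt} to all these potentials. The critical set may be singular and of any dimension, and any number of wells may meet at one saddle. Proposition \ref{p1} shows that analyticity cannot be replaced by smoothness. It also shows that capacities, in contrast with Laplace integrals, need not have a prefactor $cN^\alpha(\log N)^k$ with $\alpha$ rational.

Near a general saddle there is no explicit candidate for the equilibrium potential. We prove instead, in Theorem \ref{t3}, that the Dirichlet problem always has almost minimizers whose complexity is bounded uniformly in $N$. The proof is an induction on the dimension. Along any long cylinder, outside a portion of bounded length, the problem reduces to problems on the cross-sections and to a one-dimensional network. A bounded number of such portions of cylinders, straight or radial, cover the space.

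The corresponding tameness statement for volumes of subanalytic sets is due to Comte, Lion and Rolin \cite{clr}. Lemma \ref{l1} below is a version with parameters of Rosenlicht's asymptotic integration \cite{ros}, and Step 3 in the proof of Lemma \ref{l5} is inspired by the quantitative Sard theorem \cite{yc}.

\section{Notation and Results}

Call a set or a function \emph{definable} if it is definable, with parameters, in the structure $\bb R_{\rm an,exp}$. The definable sets are generated by the graphs of polynomials, of the exponential, and of analytic functions restricted to compact cubes, through Boolean operations, products and projections. This structure is o-minimal \cite{dmm}. In particular, a definable function of one variable is eventually monotone.

Let $\Xi\subset\bb R^d$ be a bounded, connected, open set with $C^1$ boundary and exterior normal $\bs n$. Let $F\in C^1(\overline\Xi)$, and denote by $\mf C$ its critical set. We assume:
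\begin{enumerate}
\item[(H1)] $\nabla F\cdot\bs n>0$ on $\partial\Xi$.
\item[(H2)] There is a $C^1$ diffeomorphism $\phi$, from a neighborhood of $\mf C$ onto an open subset of $\bb R^d$, such that $F\circ\phi^{-1}$ is definable.
\end{enumerate}
Condition (H1) excludes minima on the boundary. Condition (H2) holds if $F$ is real-analytic near $\mf C$. By the Morse lemma \cite{kui}, it also holds for every Morse function of class $C^2$.

Let $\Xi_N=\Xi\cap N^{-1}\bb Z^d$, and let $X_N(t)$ be the chain with generator
\[
(L_Nf)(x)=\sum_{y\in\Xi_N,\ |y-x|=1/N}e^{-N[F(y)-F(x)]/2}\,[f(y)-f(x)]\;.
\]
Its law starting from $x$ is $\mb P_x$. We do not normalize the reversible measure $\mu_N(x)=e^{-NF(x)}$. The Dirichlet form is the sum over edges
\[
D_N(f)=\sum_{\{x,y\}}e^{-N[F(x)+F(y)]/2}\,[f(y)-f(x)]^2\;.
\]
The capacity $\Cap_N$ between two disjoint sets is the minimum of $D_N(f)$ over the functions equal to $1$ on the first set and to $0$ on the second.

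\smallskip\noindent{\bf A. Wells and capacities.}
By (H2), $\mf C$ has finitely many connected components, and $F$ is constant on each of them. A \emph{minimum} is a component of a set $\{F\le h\}$ on which $F\equiv h$. Every minimum is a component of $\mf C$. Denote the minima by $M_a$, $a\in S=\{1,\dots,\ell\}$, and their heights by $h_a$. We assume that $\ell\ge2$.

Fix $\epsilon_0>0$ such that distinct critical values differ by more than $4\epsilon_0$. Let $W_a$ be the component of $\{F<h_a+\epsilon_0\}$ which contains $M_a$. For disjoint non-empty subsets $A$, $B$ of $S$, set
\[
\ms E_N(A)=\bigcup_{a\in A}W_a\cap\Xi_N\,,\quad \pi_N(A)=\mu_N(\ms E_N(A))\,,\quad
\Cap_N(A,B)=\Cap_N(\ms E_N(A),\ms E_N(B))\,.
\]
We write $a$ for $\{a\}$. Let $H(A,B)$ be the least $h$ such that some component of $\{F\le h\}$ contains a minimum indexed by $A$ and one indexed by $B$.

Denote by $\bb H$ the set of positive sequences of the form $[1+o_N(1)]\,\varphi(N)$ with $\varphi$ definable. The ratio of two elements of $\bb H$ converges in $[0,\infty]$.

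\begin{theorem}\label{t1}
For all disjoint non-empty subsets $A$, $B$ of $S$, the sequences $\pi_N(A)$ and $\Cap_N(A,B)$ belong to $\bb H$. There are $\alpha\in\bb R$ and a definable, slowly varying function $\mf l$ such that
\[
\Cap_N(A,B)=[1+o_N(1)]\;N^\alpha\,\mf l(N)\,e^{-NH(A,B)}\;.
\]
\end{theorem}

\smallskip\noindent{\bf B. The graphs.}
Degenerate saddles of equal height may have capacities of different orders. We therefore define the levels through capacities. Among the sequences $\Cap_N(a,b)$, $a\ne b$, select $\gamma^1_N\gg\dots\gg\gamma^{i_0}_N$, one for each order of magnitude. Fix a level $i$, and write $\gamma_N=\gamma^i_N=e^{-NH_i+o(N)}$.

Declare $a$ and $b$ equivalent if $a=b$ or $\Cap_N(a,b)\gg\gamma_N$. For distinct classes $A$, $B$, let
\begin{equation}\label{e1}
\bs c(A,B)=\lim_{N\to\infty}\frac{\Cap_N(A,A^c)+\Cap_N(B,B^c)-\Cap_N(A\cup B,(A\cup B)^c)}{2\gamma_N}\;,
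\end{equation}
where $\Cap_N(S,\varnothing)=0$. We check in Section \ref{s7} that the relation is transitive and that the limit exists in $[0,\infty)$. Let $\bb G_i$ be the network whose vertices are the classes and whose conductances are $\bs c$.

\smallskip\noindent{\bf C. Metastability.}
Fix a connected component $\Omega$ of $\bb G_i$ with at least two vertices, and a vertex $A_0\in\Omega$. Let
\[
\beta_N=\frac{\pi_N(A_0)}{\gamma_N}\;,\qquad
\bs\mu(A)=\lim_{N\to\infty}\frac{\pi_N(A)}{\pi_N(A_0)}\in[0,\infty]\;,\qquad
\Omega_*=\{A\in\Omega:\bs\mu(A)>0\}\;.
\]
Denote by $\bs c_*$ the conductances of the equivalent network on $\Omega_*$, obtained by minimizing the Dirichlet form of $\bs c$ over the values on $\Omega\setminus\Omega_*$. Set
\begin{equation}\label{e2}
\bs r(A,B)=\bs c_*(A,B)/\bs\mu(A)\;,\qquad A\ne B\in\Omega_*\;.
\end{equation}
The vertices with $\bs\mu(A)=\infty$ are thus absorbing.

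Let $\ms W^A_N$ be the set of points of $\Xi_N$ which lie in a component of $\{F<H_i-\epsilon_0\}$ containing some $M_a$, $a\in A$. These sets are disjoint by Theorem \ref{t1}. Let $\Psi_N=A$ on $\ms W^A_N$, $A\in\Omega_*$, and $\Psi_N=N$ elsewhere.

\begin{theorem}\label{t2}
Fix $i$, $\Omega$ and $A_0$ as above, $A\in\Omega_*$, and points $x_N\in\ms W^A_N$. Under $\mb P_{x_N}$, the process $\Psi_N(X_N(t\beta_N))$ converges to the Markov chain on $\Omega_*$ with rates \eqref{e2} which starts from $A$. The convergence holds in the soft topology of \cite{lan} and in the sense of finite-dimensional distributions.
\end{theorem}

\begin{remark}
For a Morse potential, $\gamma_N$ is of order $N^{d/2-1}e^{-NH_i}$, and the vertices of $\Omega$ correspond to components of $\{F<H_i\}$. One recovers the convergence in \cite[Theorem 2.4]{lmt}, where the rates are computed from Hessians. In general we prove that the rates exist, but we give no closed formula for them, nor for $\alpha$ and $\mf l$.
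\end{remark}

\smallskip\noindent{\bf D. Definable test functions.}
Call a function $\Phi\ge0$ on a definable set \emph{tame} if for every $\epsilon>0$ there is a definable $\Phi'$ with $e^{-\epsilon}\Phi'\le\Phi\le e^\epsilon\Phi'$. The previous theorems rest on the next one.

\begin{theorem}\label{t3}
Let $Y$ be a Euclidean sphere or closed ball of dimension $n\ge1$. Let $w_p(y)>0$, $\kappa_{p,l}(y)\ge0$ and $v_{p,l}\in\bb R$, $1\le l\le L$, be definable in $(p,y)$. Assume that $w_p$, $1/w_p$ and $\kappa_{p,l}$ are bounded for each fixed $p$. For $f\in H^1(Y)$, let
\[
E_p(f)=\int_Y\Big\{w_p\,|\nabla f|^2+\sum_{l=1}^L\kappa_{p,l}\,(f-v_{p,l})^2\Big\}\,dy\;.
\]
For every $\epsilon>0$ there is a definable function $g_p(y)$, Lipschitz in $y$, such that $E_p(g_p)\le(1+\epsilon)\min E_p$ for all $p$. Moreover, $p\mapsto\min E_p$ is tame.
\end{theorem}

\smallskip\noindent{\bf E. Two examples.}

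\begin{proposition}\label{p1}
{\rm(a)} Let $0<b<1$, $F(x,y)=(x^2-y^3)^2-by^6+y^8$ and $\Xi=\{F<1\}$. The critical points are the origin and two non-degenerate minima, and
\[
\Cap_N(1,2)=N^{(2b-1)/12+o(1)}\;.
\]

{\rm(b)} There is a $C^\infty$ potential on an interval, satisfying {\rm(H1)}, whose critical points are three non-degenerate minima and two maxima, with the following property. Starting from the middle minimum, the probability of reaching the right one before the left one has no limit as $N\to\infty$.
\end{proposition}

Section \ref{s3} collects properties of definable families, and Section \ref{s4} examines Dirichlet forms on cylinders. Theorems \ref{t3}, \ref{t1} and \ref{t2} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}, respectively, and Proposition \ref{p1} in Section \ref{s8}.

\section{Definable families}\label{s3}

In Sections \ref{s3}--\ref{s5} the data depend definably on a parameter $p$, which is omitted. \emph{Definable} means jointly in $p$. The expressions \emph{constant}, \emph{bounded number} and \emph{bounded length} refer to bounds uniform in $p$. A constant $C$ may depend on the family and on the accuracies already fixed, while $C_0$ depends only on the dimension.

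A function has \emph{bounded complexity} if it belongs to a definable family determined by the family of data and by the accuracies. The member of this family may be selected in an arbitrary, non-definable way.

We use freely cell decomposition and definable choice, as well as the following facts \cite{vdd}. A definable function of one variable is $C^1$ and monotone between a bounded number of points. Hence a definable curve in a fixed compact set has bounded length. A definable set has a bounded number of components, and two points of a component are joined in it by a path of bounded complexity. Finally, a bounded definable function of $(t,y)$, $t\in\bb R$, which is continuous in $y$ is jointly continuous outside finitely many values of $t$ \cite[Chapter 6, \S2]{vdd}.

Infima over a definable parameter, and limits in a real parameter, preserve definability. They therefore preserve tameness.

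\begin{lemma}\label{l1}
Let $\rho\ge0$ be definable and integrable on a bounded interval. For every $\epsilon>0$ there is a definable, absolutely continuous $G$ such that $e^{-\epsilon}\rho\le G'\le e^\epsilon\rho$ except at finitely many points.
\end{lemma}

\begin{proof}
It suffices to find finitely many definable functions such that, for each $p$ and at all but finitely many $t$ with $\rho(t)>0$, one of them satisfies the inequalities. They can then be patched together after adding constants.

Suppose this is impossible. By the compactness theorem, some elementary extension of $\bb R_{\rm an,exp}$ contains $p$ and $t$ with the following properties: $t$ is not in the definable closure $M$ of $\bb R\cup\{p\}$, $\rho(t)>0$, and no $M$-definable $G$ satisfies the inequalities at $t$. Let $K$ be the field of the elements $G(t)$, with $G$ definable over $M$. The formula $\partial(G(t))=G'(t)/\rho(t)$ defines a derivation of $K$ whose kernel is $M$.

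Write $x\preceq y$ if $|x|\le m|y|$ for some integer $m$, $x\prec y$ if $m|x|\le|y|$ for all $m$, and $x\asymp y$ if $x\preceq y\preceq x$. Since $\bb R\subset M$,
\begin{equation}\label{e3}
\partial g\not\asymp c\qquad\text{for all } g\in K,\ c\in M^\times.
\end{equation}
Let $u_0=\partial t$ and $u_{k+1}=\partial\log|u_k|=\partial u_k/u_k$. By \eqref{e3} and induction, no $u_k$ belongs to $M$, and $\log|u_k|$ is at infinite distance from every element of $M$.

We claim that
\begin{equation}\label{e4}
g\preceq1\quad\Longrightarrow\quad\partial g\prec u_k\ \text{ for all }k\ge1\;.
\end{equation}
Let $s=\log|u_{k-1}|$. As $s\notin M$, we have $g=\varphi(s)$ with $\varphi$ definable over $M$, and $\partial g=\varphi'(s)u_k$. Suppose that $|\varphi(s)|<m$ and $|\varphi'(s)|>1/m$. These inequalities then hold on an $M$-definable interval around $s$ on which $\varphi$ is $C^1$. Its length is at most $2m^2$, so that $s$ is at finite distance from $M$. This contradiction proves \eqref{e4}.

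If $u_k\preceq u_{k+1}$ for some $k\ge1$, then $\partial(u_k/u_{k+1})=u_k(1-u_{k+2}/u_{k+1})\prec u_k$ by \eqref{e4}. Hence $\partial(1/u_{k+1})=-u_{k+2}/u_{k+1}\asymp1$, contrary to \eqref{e3}. Thus $u_{k+1}\prec u_k$ for all $k\ge1$.

Let $g=c\prod_{k\ge j}u_k^{n_k}$ be a finite product, with $c\in M^\times$, $j\ge1$, $n_k\in\bb Z$ and $n_j\ne0$. If $g\asymp1$, then $\partial g=g\sum n_ku_{k+1}\asymp u_{j+1}$, contrary to \eqref{e4}. The archimedean valuations of $u_1,u_2,\dots$ are therefore $\bb Q$-linearly independent modulo those of $M^\times$.

On the other hand, near $t$ the function $\rho$ is given by a term built from $\exp$, $\log$ and functions definable in $\bb R_{\rm an}$ \cite[Corollary 4.7]{dmm}. By the chain rule, all its derivatives at $t$, and so all the $u_k$, lie in the $\bb R_{\rm an}$-definable closure of $M$ and of the finitely many values at $t$ of the subterms. In the theory of $\bb R_{\rm an}$, adjoining one element increases the $\bb Q$-dimension of the value group by at most one (\cite[Section 3]{dmm}, \cite[Section 5]{vdd2}). This contradicts the independence.
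\end{proof}

In the rest of this section $Y$ is a cube, a sphere or a ball of dimension $k$. Polar coordinates give a smooth definable map from $[0,1]^k$ onto the sphere or the ball, injective outside a null set. In the proofs we may thus take $Y=[0,1]^k$.

\begin{lemma}\label{l2}
Let $\rho\ge0$ be definable on $Y$, and bounded for each $p$. Then $m=\int_Y\rho$ is tame. If $m>0$, for every $\epsilon>0$ there is a definable map $T:[0,1]^k\to Y$ which sends the Lebesgue measure to a measure bounded by $e^\epsilon m^{-1}\rho\,dy$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l1} in the last variable to get $G(y',y_k)$ with $G(y',0)=0$. Induction, applied to $G(y',1)$, approximates $m$ and gives the first coordinates $y'$ of $T(\theta)$. The last coordinate is $\inf\{s:G(y',s)\ge\theta_kG(y',1)\}$.
\end{proof}

An \emph{exceptional set} is the open $C$-neighborhood, $C\ge1$, of a definable finite subset of $\bb R$. It has bounded length and a bounded number of components.

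\begin{lemma}\label{l3}
Let $\Sigma\subset\bb R\times[0,1]^k$ be a definable set whose sections $\Sigma_\theta\subset\bb R$ have measure at most $C$. For every $\delta>0$ there is an exceptional set $\mc X$ such that $|\{\theta:\Sigma_\theta\cap I\ne\varnothing\}|\le\delta$ for every interval $I$ disjoint from $\mc X$.
\end{lemma}

\begin{proof}
The boundary points of $\Sigma_\theta$ are given by a bounded number of definable functions $b_j(\theta)$. Their quantiles provide a set $D$ of bounded cardinality such that, for each component $I'$ of $\bb R\setminus D$, the set $\{\theta:b_j(\theta)\in I'\text{ for some }j\}$ has measure at most $\delta/2$. This measure is a tame function of the endpoints of $I'$. We may therefore choose $D$ definably, with $\delta$ in place of $\delta/2$.

Let $\mc X$ be the $(C+1)$-neighborhood of $D$. If $\Sigma_\theta$ meets $I$, it has a boundary point within distance $C$ of $I$, hence in the component $I'$ which contains $I$.
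\end{proof}

\begin{lemma}\label{l4}
Let $w\ge0$ be definable on $Y$, and bounded for each $p$. For every $\sigma>0$ there is a definable partition of $Y$ into a bounded number of sets such that
\[
\int_Yw\,(h-Ph)^2\le\sigma^2\int_Yw\,|\nabla h|^2\;,\qquad h\in H^1(Y)\;.
\]
Here $Ph$ is equal, on each set, to the $w$-mean of $h$ on that set.
\end{lemma}

\begin{proof}
It is enough to obtain some constant in place of $\sigma^2$. Indeed, this statement can then be applied to the family of all rescaled restrictions of $w$ to subcubes. We take $h\in C^1$ and argue by induction on $k$, the case $k=0$ being trivial.

Write the points as $(t,y)$. The induction hypothesis partitions each slice, and bounds the distance from $h$ to its means on the sets of the slice. Fix one of these sets $A(t)$. Let $m(t)$ be its mass, and keep only the $t$ with $m(t)>0$. Let $T(t,\theta)$ be given by Lemma \ref{l2} for $w\mb 1_{A(t)}$, with $e^\epsilon=2$. Put $s=|\partial_tT|$ where $T$ is $C^1$, and $s=\infty$ on the remaining null set. Then $\iint s\,dt\,d\theta\le C$.

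In a definable family, every subset of $[0,1]^{k-1}$ of measure at least $1/2$ contains a cube of a fixed finite grid. To see this, erode the set by a segment of length $\delta$ in each coordinate direction successively. Lines meet each of these sets in a bounded number of intervals, uniformly in $\delta$, so that a measure at most $C\delta$ is lost.

Apply this remark to $\{\theta:s\le2\int s\,d\theta\}$. It shows that the definable function $\Gamma(t)=1+\min_Q\sup_{\theta\in Q}s(t,\theta)$, where $Q$ runs over the grid, satisfies $\int\Gamma\le C$. Cut the $t$-axis into a bounded number of intervals on which $\Gamma$ is finite, one cube $Q$ attains the minimum, and $m/\Gamma$ is within a factor $2$ of a monotone function.

On such an interval let $u(t)$ be the average of $h(t,T(t,\theta))$ over $\theta\in Q$. By Jensen's inequality,
\[
\int_{A(t)}w\,(h-u)^2\le C\min_{c}\int_{A(t)}w\,(h-c)^2\;,\qquad
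m\,(u')^2\le C\,\Gamma^2\int_{A(t)}w\,|\nabla h|^2\;.
\]
Let $t_0$ be the end of the interval at which the monotone function is largest. By the Schwarz inequality, $[u(t)-u(t_0)]^2\le C\,|\int_{t_0}^t(u')^2/\Gamma|$. Writing $m=\Gamma\cdot(m/\Gamma)$, we get
\[
\int m\,[u-u(t_0)]^2\,dt\le C\int m\,(u')^2\,\Gamma^{-2}\,dt\le C\int w\,|\nabla h|^2\;.
\]
The unions of the sets $\{t\}\times A(t)$ over these intervals, together with a set of zero mass, form the partition.
\end{proof}

\section{Dirichlet forms on cylinders}\label{s4}

A \emph{Markov form} is a quadratic form $\sum_{i<j}c_{ij}(\xi_i-\xi_j)^2$ with conductances $c_{ij}\ge0$. Let $J$ be an interval, and let $v\in\bb R^L$ be a vector, whose entries we call \emph{terminals}. We consider two kinds of cylinders $J\times Y$.
\begin{enumerate}
\item[(i)] $Y$ is a sphere or a ball, $\|h\|_t^2=\int_Yw(t,y)h^2\,dy$, and $e_t(h,v)$ is the functional of Theorem \ref{t3} with coefficients $w(t,\cdot)$, $\kappa_l(t,\cdot)$.
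\item[(ii)] $Y=\{1,\dots,m\}$, $\|h\|_t^2=\sum_iw_i(t)h_i^2$, and $e_t$ is a Markov form in $(h,v)$. This is a \emph{ladder with $m$ rails}. Here $\nabla_y=0$ by convention.
\end{enumerate}
The coefficients are definable. For each $p$, they and $1/w$ are bounded when $t$ ranges over a compact set. For $I\subset J$, let
\[
E_I(f)=\int_I\big\{\|\partial_tf\|_t^2+e_t(f,v)\big\}\,dt\;.
\]

\begin{proposition}\label{p2}
Consider a ladder on a compact interval $J$, and fix $\epsilon>0$. For every $u\in H^1(J;\bb R^m)$ there is a Lipschitz function $\hat u$ of bounded complexity, equal to $u$ at both ends of $J$, such that $E_J(\hat u)\le(1+\epsilon)E_J(u)$.
\end{proposition}

This proposition and Theorem \ref{t3} are both proved by induction. The next lemma provides the inductive step.

\begin{lemma}\label{l5}
Consider a cylinder. In case {\rm(i)}, assume Theorem \ref{t3} for $Y$. Let $A_1(t),\dots,A_{m'}(t)$ be a definable partition of $Y$ whose averaging operator satisfies $\|h-P_th\|_t^2\le\sigma^2e_t(h,v)$ for all $h$, where $\sigma$ is a constant. Assume Proposition \ref{p2} for ladders with at most $m'$ rails and $L$ terminals.

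For every $\epsilon\in(0,1/2)$ there is an exceptional set $\mc X$ with the following property. Let $I\subset J\setminus\mc X$ be a compact interval, divided into a bounded number of intervals $I_k$. For every $f\in H^1(I\times Y)$ there is a Lipschitz function $g$ of bounded complexity such that, for all $k$,
\begin{equation}\label{e5}
E_{I_k}(g)\le(1+C_0\epsilon)E_{I_k}(f)\;,\qquad
\int_{I_k}\|g-f\|_t^2\,dt\le C_0\Big(\frac{\sigma^2}\epsilon+|I_k|^2\Big)E_{I_k}(f)\;.
\end{equation}
\end{lemma}

\begin{proof}
The set $\mc X$ is enlarged a finite number of times along the proof.

\smallskip\noindent{\bf Step 1: A ladder.}
Let $m_j(t)$ be the mass of $A_j(t)$. Identify $u\in\bb R^{m'}$ with $\sum_ju_j\mb 1_{A_j(t)}$, so that $\|u\|_t^2=\sum_jm_j(t)u_j^2$. Put $\Lambda=\epsilon/\sigma^2$ and, for $\xi=(u,v)$,
\begin{equation}\label{e6}
q_t(\xi)=\min_h\big\{e_t(h,v)+\Lambda\|h-u\|_t^2\big\}\;.
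\end{equation}
The minimizer $R_t\xi$ is linear in $\xi$, and $q_t$ is a Markov form by the maximum principle. With $\mc N_t(h)^2=e_t(h,0)+\Lambda\|h\|_t^2$, we have
\begin{equation}\label{e7}
\begin{gathered}
e_t(h,v)+\Lambda\|h-u\|_t^2=q_t(\xi)+\mc N_t(h-R_t\xi)^2\;,\\
\|R_t(u,0)\|_t\le\|u\|_t\;,\qquad q_t(u,0)\le\Lambda\|u\|_t^2\;.
\end{gathered}
\end{equation}

In case (i), problem \eqref{e6} is covered by Theorem \ref{t3}, with $m'$ additional terminals. In case (ii) it is finite-dimensional. In both cases $q_t(\xi)$ is tame. By definable choice and Lemma \ref{l2}, there are a definable Markov form $\tilde q_t$ and definable masses $\tilde m_j(t)$, within a factor $e^\epsilon$ of $q_t$ and $m_j(t)$. We may assume that their coefficients are continuous on $I$, and that each $\tilde m_j$ is either zero on $I$, or positive and monotone. The indices $j$ of the first kind are discarded.

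\smallskip\noindent{\bf Step 2: From the cylinder to the ladder.}
Let $T_j(t,\theta)$ be given by Lemma \ref{l2} for $w\mb 1_{A_j(t)}$. In case (ii) the existence of such a map is obvious. For each $\theta$, the set of the $t$ near which $T_j(\cdot,\theta)$ is not $C^1$, or at which $|\partial_tT_j|>\epsilon$, has measure at most $C/\epsilon$. By Lemma \ref{l3}, we may assume that this set misses $I$ for all $\theta$ in a set of measure at least $1-\epsilon$. Let $u_j(t)$ be the average of $f(t,T_j(t,\theta))$ over these $\theta$. By Jensen's inequality,
\[
m_j\,(u_j')^2\le(1+C_0\epsilon)\int_{A_j(t)}w\,\big(|\partial_tf|+\epsilon|\nabla_yf|\big)^2\;,\qquad
\|u-P_tf\|_t\le C_0\|f-P_tf\|_t\;.
\]
This holds for $f\in C^1$ and, by density, for $f\in H^1$ and almost every $t$. Taking $h=f(t,\cdot)$ in \eqref{e6}, we obtain
\begin{equation}\label{e8}
\begin{gathered}
\|f-u\|_t^2\le C_0\sigma^2e_t(f,v)\;,\\
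\|u'\|_t^2+q_t(u,v)\le(1+C_0\epsilon)\big\{\|\partial_tf\|_t^2+e_t(f,v)\big\}\;.
\end{gathered}
\end{equation}

\smallskip\noindent{\bf Step 3: Lifting indicators.}
Let $\delta>0$ be small, and let $B$ be a subset of the $n_0=m'+L$ coordinates of $\xi$. Choose a definable function $\varphi(t,y)\in[0,1]$, Lipschitz in $y$, which attains \eqref{e6} for $\xi=\mb 1_B$ up to a factor $1+\delta$. We may assume that $\varphi$ is continuous on $I\times Y$, and that its Lipschitz constant in $y$ is continuous on $I$.

Let $\mc A$ be the set of interior points near which $\varphi$ is $C^1$ and at which $|\partial_t\varphi|>\delta|\nabla_y\varphi|$. Let
\[
\Sigma=\{(t,\varphi(t,y)):(t,y)\in\mc A\}\subset\bb R\times[0,1]\;.
\]
For $c\in[0,1]$ and $t\in\Sigma_c$, choose definably $y(t)$ such that $(t,y(t))\in\mc A$ and $\varphi(t,y(t))=c$. Differentiating this identity gives $|y'(t)|>\delta$, except at finitely many $t$. Since the curve $y$ has bounded length, $|\Sigma_c|\le C/\delta$. By Lemma \ref{l3}, we may assume that $V=\varphi(\mc A\cap(I\times Y))$ has measure at most $\delta$.

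Set $\Theta(c)=|[0,c]\setminus V|/(1-|V|)$ and $h_B=\Theta\circ\varphi$. The set $V$ has a bounded number of components, so that $h_B$ has bounded complexity. As $\Theta$ is constant on each of these components, $|\partial_th_B|\le\delta|\nabla_yh_B|$ almost everywhere. In particular, $h_B$ is Lipschitz on $I\times Y$. Moreover, $\Theta$ fixes $0$ and $1$, and its Lipschitz constant is at most $(1-\delta)^{-1}$. Thus $h_B$ attains \eqref{e6} up to a factor $1+C_0\delta$. By \eqref{e7},
\begin{equation}\label{e9}
\mc N_t(h_B-R_t\mb 1_B)^2+\|\partial_th_B\|_t^2\le C_0\,\delta\,q_t(\mb 1_B)\;.
\end{equation}

\smallskip\noindent{\bf Step 4: From the ladder to the cylinder.}
Take a spanning tree of maximal weight for the conductances of $\tilde q_t$. We may assume that it does not depend on $t\in I$. For each of its edges, let $B$ be one of the two sets obtained by deleting that edge. Every $\xi$ can be written uniquely as $c_0+\sum_Bc_B\mb 1_B$, and $\pm c_B$ is the increment of $\xi$ along the edge. No conductance between $B$ and $B^c$ exceeds the one of this edge. Hence $\sum_Bc_B^2\,q_t(\mb 1_B)\le C_0n_0^2\,q_t(\xi)$.

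Define $\tilde R_t\xi=c_0+\sum_Bc_Bh_B(t,\cdot)$. By \eqref{e9}, for $\delta$ small enough,
\[
\mc N_t(\tilde R_t\xi-R_t\xi)^2+\|(\partial_t\tilde R_t)\xi\|_t^2\le C_0n_0^3\,\delta\,q_t(\xi)\le\epsilon^2q_t(\xi)\;.
\]
Given a Lipschitz function $\hat u(t)$, let $g=\tilde R_t(\hat u,v)$. Then $\partial_tg=\tilde R_t(\hat u',0)+(\partial_t\tilde R_t)(\hat u,v)$, and \eqref{e7} yields
\begin{equation}\label{e10}
\begin{gathered}
\|\partial_tg\|_t\le(1+\epsilon)\|\hat u'\|_t+\epsilon\,q_t(\hat u,v)^{1/2}\;,\\
e_t(g,v)+\Lambda\|g-\hat u\|_t^2\le(1+\epsilon^2)\,q_t(\hat u,v)\;.
\end{gathered}
\end{equation}

\smallskip\noindent{\bf Step 5: Conclusion.}
On each $I_k$, apply Proposition \ref{p2} to the ladder $(\tilde m,\tilde q)$ and to the function $u$ of Step 2. This defines $\hat u$ on $I$, and Step 4 defines $g$. The first bound in \eqref{e5} follows from \eqref{e8} and \eqref{e10}.

Since $\hat u-u$ vanishes at both ends of $I_k$ and the $\tilde m_j$ are monotone,
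\[
\int_{I_k}\|\hat u-u\|_t^2\,dt\le C_0|I_k|^2\int_{I_k}\|\hat u'-u'\|_t^2\,dt\;.
\]
Together with \eqref{e8} and \eqref{e10}, this gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
We may assume that $E_J(u)>0$, since otherwise $u$ is constant. We may also cut $J$ into a bounded number of intervals and treat them separately.

Suppose first that there are no terminals, and argue by induction on $m$. If $m=1$, the minimizer with given end values has derivative proportional to $1/w_1$, and Lemma \ref{l1} applies.

Let $m\ge2$. Add to all conductances $c_{kl}(t)$ a positive number, regarded as a new parameter, so small that $E_J(u)$ increases by a factor at most $1+\epsilon$. After cutting $J$, one pair $(i,j)$ maximizes $c_{ij}/w_i$ throughout. By Lemma \ref{l1}, there is a definable bi-Lipschitz change of variable whose derivative is close to $(c_{ij}/w_i)^{1/2}$. In the new variable,
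\begin{equation}\label{e11}
c_{ij}\ge w_i/2\;,\qquad c_{kl}\le2w_k\quad\text{for all }k\ne l\;.
\end{equation}
By the first inequality, Lemma \ref{l5} applies, with $\sigma^2=2$, to the partition formed by $\{i,j\}$ and singletons.

Let $K$ be a large integer, and let $I$ be a component of $J\setminus\mc X$ longer than $2K$. Divide its first and last $K$ units into unit intervals, and let $g$ be given by the lemma for $f=u$. Let $\chi$ vanish at the ends of $I$, have slope $\pm1/K$ on these two portions, and be equal to $1$ between them. By convexity and \eqref{e5},
\[
E_I\big(\chi g+(1-\chi)u\big)^{1/2}\le\Big\{\big(1+C_0\epsilon+K^{-1}\big)^{1/2}+\frac{C_0}{K\sqrt\epsilon}\Big\}\,E_I(u)^{1/2}\;.
\]
At the cost of a factor $1+C_0\epsilon$, we may thus assume that $u$ is Lipschitz and of bounded complexity outside a bounded number of intervals of bounded length.

Cut these intervals into pieces of length at most $\eta$ on which all the $w_k$ are monotone. On such a piece, let $t_k$ be the end at which $w_k$ is largest. Then
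\[
\int w_k\,[u_k-u_k(t_k)]^2\le\eta^2\int w_k\,(u_k')^2\;.
\]
By \eqref{e11}, replacing $u_k(t)$ by $u_k(t_k)$ in $e_t$ changes the energy of any function by a factor $1+O(\eta)$. For fixed end values, the modified problem splits into $m$ problems with one rail. Taking $\eta$ small completes the induction.

Finally, regard each terminal as an additional rail with constant weight $\lambda$, a new parameter, on which $u$ is equal to $v_l$. The case just proved gives $(\hat u,\hat v)$ with $\sup|\hat v-v|^2\le(1+\epsilon)|J|E_J(u)/\lambda$. For $\lambda$ large, replacing $\hat v$ by $v$ costs at most $\epsilon E_J(u)$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s5}

It is enough to find, for each $p$, a Lipschitz function $g$ of bounded complexity such that $E(g)\le(1+C_0\epsilon)\min E$. Indeed, by Lemma \ref{l2} the energy is tame on a definable family of Lipschitz functions. Its infimum over the family is thus tame, and an almost minimizer can be chosen definably.

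A ball is conformally equivalent to a hemisphere through a definable map, and conformal maps preserve the form of $E$. By even reflection, the theorem for the sphere implies the theorem for the ball of the same dimension. For the circle, apply Proposition \ref{p2} to the minimizer.

Let $Y$ be the sphere of dimension $n\ge2$, and assume the theorem in dimension $n-1$. By Lemma \ref{l4} and Proposition \ref{p2}, Lemma \ref{l5} applies to every $n$-dimensional cylinder of kind (i). We use it with $\sigma^2=\epsilon^3$.

By stereographic projection we work on $\bb R^n$. Let $f$ be a minimizer. We may assume that $E(f)>0$. Denote by $\nu$ the measure whose density is the integrand of $E(f)$, and let
\[
\mc D(h;A)=\int_A\Big\{w\,|\nabla h|^2+\sum_l\kappa_l\,h^2\Big\}\;.
\]
Since $E(g)=E(f)+\mc D(g-f;\bb R^n)$, we have to approximate $f$.

Let $\chi$ be Lipschitz with compact support, and let the subscript $\chi$ indicate that the integrand is multiplied by $\chi^2$. The Euler--Lagrange equation, tested against $\chi^2(g-f)$, gives
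\begin{equation}\label{e12}
\mc D_\chi(g-f)\le E_\chi(g)-E_\chi(f)+4\Big(\nu({\rm supp}\,\chi)\int w\,\chi^2|\nabla\chi|^2(g-f)^2\Big)^{1/2}\;.
\end{equation}

\smallskip\noindent{\bf Step 1: Straight cylinders.}
Let $\chi_0$ be equal to $1$ on $[0,2]$ and decrease linearly to $0$ on $[2,3]$. Given an orthonormal affine frame and $r>0$, let $(t,y)\in\bb R\times\bb R^{n-1}$ be the coordinates in this frame, divided by $r$. On the cylinder $\{|y|\le3\}$, consider the energy $E$ with its coefficients multiplied by $\chi_0(|y|)^2+\epsilon$. Regard the frame and $r$ as parameters, and let $\mc X$ be the exceptional set of Lemma \ref{l5}.

Call the ball $B=B(x,r)$ \emph{good} if, for some frame, $x$ is within distance $r$ of a point $(t_0,0)$ such that $[t_0-3,t_0+3]$ misses $\mc X$. Call it \emph{bad} otherwise. This is a definable condition on $(x,r)$. We write $sB=B(x,sr)$.

\begin{asser}\label{a1}
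For every good ball $B$ of radius $r$ there is a Lipschitz function $g_B$ of bounded complexity such that
\[
\mc D(g_B-f;B)+r^{-2}\int_Bw\,(g_B-f)^2\le C_0\,\epsilon\,\nu(6B)\;.
\]
\end{asser}

\begin{proof}
The function $\chi=\chi_0(|t-t_0|)\chi_0(|y|)$ is equal to $1$ on $B$ and is supported in $6B$. Apply Lemma \ref{l5} to $[t_0-3,t_0+3]$, divided with mesh $\epsilon$. By \eqref{e5},
\[
E_\chi(g)\le E_\chi(f)+C_0\epsilon\,\nu(6B)\;,\qquad r^{-2}\int w\,\chi^2(g-f)^2\le C_0\epsilon^2\nu(6B)\;.
\]
Insert these bounds in \eqref{e12}.
\end{proof}

For a finite set $Z$, let $\varrho(x)={\rm dist}(x,Z)$. For $k\ge0$, let $\mc B_k$ be the set of points $x$ which lie in $10B$ for some bad ball $B$ of radius between $2^{-k-1}\varrho(x)$ and $2^{-k+1}\varrho(x)$.

\begin{asser}\label{a2}
There are a constant $M\ge1$ and a set $Z\ni0$ of bounded cardinality such that each point belongs to at most $M$ of the sets $\mc B_k$.
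\end{asser}

\begin{proof}
Let $\ell_0$ be a constant such that, for each of the cylinders above, every interval of length $\ell_0$ contains a closed interval of length $6$ which misses $\mc X$.

Fix $r$, and consider the set of centers of the bad balls of radius $r$. Two points of one component are joined in this set by a bounded number of $C^1$ arcs, along each of which the unit tangent varies by less than $1/\ell_0$. Each arc is shorter than $\ell_0r$. Otherwise it would follow a segment of length $\ell_0r$ within distance $r$, and would contain the center of a good ball. The components thus have diameter at most $Kr$, for some constant $K$. Consequently, there is a bounded number of definable curves $z_j(r)$ such that $10B\subset\bigcup_jB(z_j(r),K'r)$ for every bad ball $B$ of radius $r$, where $K'=K+10$.

Cut the domain of each curve $z=z_j$ into a bounded number of intervals of two types. On those of the first type, $|z'|\le4nK'$. On those of the second, one coordinate of $z'$ has constant sign and modulus at least $4K'$. Let $Z$ consist of $0$ and of the limits of the curves at the left ends of the intervals of the first type.

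Suppose that $|x-z(r)|\le K'r$. If $r$ lies in an interval of the first type, then $\varrho(x)\le(4n+1)K'r$, which bounds $k$. In an interval of the second type, the inequality cannot hold both at $r$ and at some $r'\le r/2$, because $|z(r)-z(r')|\ge2K'r$. Each interval and each cut point therefore accounts for a bounded number of values of $k$.
\end{proof}

\smallskip\noindent{\bf Step 2: Caps and annuli.}
Let $R$ be large. The \emph{caps} are the balls $B(z,e^{-R})$, $z\in Z$, and the set $\{|x|>e^R\}$. To a cap $U$ we attach the mean $g_U$ of $f$ over $U$, computed on the sphere. We also attach a radial cutoff $\zeta_U$, supported in $U$, which goes from $0$ to $1$ linearly in the logarithm of the radius, over one unit. By the Poincar\'e inequality on the sphere,
\begin{equation}\label{e13}
\mc D(g_U-f;{\rm supp}\,\zeta_U)+\int w\,|\nabla\zeta_U|^2(g_U-f)^2
\end{equation}
tends to $0$ as $R\to\infty$, for $p$ fixed. Choose $R$ such that the sum of these quantities over the caps is at most $\epsilon E(f)$.

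For $z\in Z$, the coordinates $x=z+e^ty$, $|y|=1$, turn $E$ into the energy of a cylinder, and $\int\|h\|_t^2\,dt=\int w\,h^2|x-z|^{-2}dx$. Let $\mc X^*$ be the union of the exceptional sets of these cylinders and of the open $5$-neighborhoods of the numbers $\log|z-z'|$, $z\ne z'\in Z$.

Let $[t_1,t_2]$ be a component of $[-R,R]\setminus\mc X^*$ longer than $10$. The distances between points of $Z$ are at most $e^{t_1-5}$ or at least $e^{t_2+5}$, so that $Z$ splits into clusters. Select one point $z$ in each cluster, and form the \emph{annulus} $U=\{t_1\le\log|x-z|\le t_2\}$. On $U$ we have $|\varrho(x)/|x-z|-1|\le e^{-5}$. The annuli are therefore pairwise disjoint.

Apply Lemma \ref{l5} to $[t_1,t_2]$, its first and last two units being divided with mesh $\epsilon$, and denote the result by $g_U$. Use \eqref{e12} with the function $\chi(t)$ which goes linearly from $0$ to $1$ over the first unit at each end. Let $\zeta_U(t)$ go linearly from $0$ to $1$ over the second unit at each end. Both functions are equal to $1$ on the long middle interval, where only the first bound in \eqref{e5} is needed. As in Assertion \ref{a1}, the quantity \eqref{e13} is at most $C_0\epsilon\,\nu(U)$.

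The cutoffs of the caps and of the annuli have disjoint supports, and their gradients are bounded by $C_0/\varrho$. Let $\mc K$ be the set where none of them is equal to $1$. On $\mc K$, $\log\varrho$ is within distance $20$ of $\mc X^*\cup\{-R,R\}$.

\smallskip\noindent{\bf Step 3: A covering by good balls.}
By Assertion \ref{a2}, $\sum_k\nu(\mc B_k)\le ME(f)$. Fix an integer $k\in[10,10+M^3]$ such that
\begin{equation}\label{e14}
\nu(\mc B_k)\le M^{-2}E(f)\;.
\end{equation}
By the same assertion, for each $x\in\mc K$ one of the balls $B_j(x)=B(x,2^{-k-j}\varrho(x))$, $0\le j\le M$, is good. Let $\mc K_j$ be the set of the $x\in\mc K$ for which $j$ is the first such index.

Choose a maximal subset of $\mc K_j$ for which the balls $\frac1{10}B_j(x)$ are disjoint. The corresponding balls $B=B_j(x)$ form the \emph{generation} $j$. Since $\varrho$ is $1$-Lipschitz, the balls $\frac12B$ cover $\mc K_j$, and each point lies in at most $C_0$ balls $6B$ of one generation. The number of balls is bounded, because $\mc K$ is contained in a bounded number of shells $\{s\le\varrho\le2s\}$. If $j\ge1$, the ball $B_0(x)$ is bad, so that $6B\subset\mc B_k$.

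\smallskip\noindent{\bf Step 4: Conclusion.}
For each selected ball $B$, of radius $r$, let $\zeta_B$ be the radial cutoff which decreases linearly from $1$ on $\frac12B$ to $0$ on $\partial B$. List first the caps and the annuli, and then the balls by increasing generation. Set
\[
\chi_U=\zeta_U\prod_{U'<U}(1-\zeta_{U'})\;,\qquad g=\sum_U\chi_U\,g_U\;.
\]
The functions $\chi_U$ form a partition of unity. The function $g$ is Lipschitz on the sphere and has bounded complexity. For caps and annuli, $\chi_U=\zeta_U$. For a ball of generation $j$,
\[
|\nabla\chi_B|\le C_0\sum_{j'\le j}2^{k+j'}/\varrho\le C_0/r\;.
\]

Split the sum $g-f=\sum_U\chi_U(g_U-f)$ in two. The first part comprises the caps, the annuli and the generation $0$. At most $C_0$ of its terms are non-zero at any point. By Step 2 and Assertion \ref{a1}, its energy $\mc D$ is at most $C_0\epsilon E(f)$.

In the second part at most $C_0M$ terms are non-zero at any point. By Assertion \ref{a1} and \eqref{e14}, its energy is at most
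\[
C_0M\epsilon\sum_B\nu(6B)\le C_0M^2\epsilon\,\nu(\mc B_k)\le C_0\,\epsilon\,E(f)\;.
\]
Hence $E(g)\le(1+C_0\epsilon)E(f)$. \qed

\section{Proof of Theorem \ref{t1}}\label{s6}

From now on $c$ and $C$ are positive constants independent of $N$, and $N$ is large.

By (H1) and a partition of unity, there is a smooth vector field $\bs b$ which vanishes on $\mf C$, satisfies $\bs b\cdot\nabla F<0$ elsewhere, and points inwards on $\partial\Xi$. Its flow shows that if $[h,h')$ contains no critical value, then each component of $\{F<h'\}$ contains exactly one component of $\{F<h\}$. It follows that $F>h_a$ on $\overline{W_a}\setminus M_a$, that $H(A,B)$ is a critical value, and that $H(a,b)>h_a$ for $b\ne a$. Note also that every component of a sublevel set contains a minimum.

As $\partial\Xi$ is $C^1$, every point of $\overline\Xi$ is within distance $C/N$ of $\Xi_N$. Moreover, points of $\Xi_N$ at distance $O(1/N)$ are joined in $\Xi_N$ by a bounded number of edges. Let $K\subset\{F\le h\}$ be connected, let $x,y\in\Xi_N$ be within distance $C/N$ of $K$, and let $O$ be a union of components of $\{F<h\}$. Using a self-avoiding path along $K$ for the first bound, we get
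\begin{equation}\label{e15}
\Cap_N(x,y)\ge cN^{-d}e^{-Nh}\;,\qquad D_N(\mb 1_O)\le CN^de^{-Nh}\;.
\end{equation}

Let $x^a_N\in\Xi_N$ be a point closest to $M_a$. Denote by $\widehat\Cap_N(A,B)$ the capacity between $\{x^a_N:a\in A\}$ and $\{x^b_N:b\in B\}$. Fix $A$, $B$, and write $H=H(A,B)$. By \eqref{e15},
\begin{equation}\label{e16}
cN^{-d}e^{-NH}\le\widehat\Cap_N(A,B)\le\Cap_N(A,B)\le CN^de^{-NH}\;.
\end{equation}
For the last bound, use the indicator of the union of the sets $W_a$, $a\in A$, and of the components of $\{F<H\}$ which meet them.

\smallskip\noindent{\bf Step 1: A continuous problem.}
Fix $\epsilon>0$. Approximate $\phi^{-1}$ in the $C^1$ norm, near $\phi(\mf C)$, by a polynomial map $P$. With a cutoff we obtain a $C^1$ diffeomorphism $\psi$ of $\bb R^d$ such that $\|D\psi-{\rm Id}\|\le\epsilon$ and $\psi=P\circ\phi$ near $\mf C$. Choose compact neighborhoods $K_1$, $K_2$, $K_3\subset\Xi$ of $\mf C$, each in the interior of the next, whose images by $\phi$ are definable. We take them so small that $|\nabla F|\le\epsilon$ and $\psi=P\circ\phi$ on $K_3$. The sets $\psi(K_j)$ are then definable, and so is $F\circ\psi^{-1}$ on $\psi(K_3)$.

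For a component $G$ of $\{F<H\}$, let $\hat O_G$ be the set of points whose trajectory under $\bs b$ enters $G$. These sets are open in $\overline\Xi$ and disjoint. Their union $\hat O$ contains $\{F<H\}$ and $\{F\le H\}\setminus\mf C$. Hence, for some $\eta\in(0,\epsilon_0)$, it contains the closure of
\[
O=\{F<H-\eta\}\cup\big(\{F<H+\eta\}\setminus K_1\big)\;.
\]
Let $O_G=O\cap\hat O_G$, and set
\[
\Phi_N=\inf\int_{K_3}e^{-NF}|\nabla f|^2\,dx\;.
\]
The infimum is taken over the $f\in H^1(\bb R^d)$ which are almost everywhere equal to a constant $v_G\in[0,1]$ on each set $O_G\cap K_3$. We require $v_G=1$ if $G$ contains a minimum indexed by $A$, and $v_G=0$ if it contains one indexed by $B$.

Transporting the data by $\psi$ changes $\Phi_N$ by a factor at most $e^{C_0\epsilon}$. The transported data are definable, since $\psi(O_G\cap K_3)$ is a union of components of $\psi(O\cap K_3)$. Apply Theorem \ref{t3} on a large ball, with
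\[
w=e^{-NF\circ\psi^{-1}}\mb 1_{\psi(K_3)}+s\;,\qquad\kappa_G=\lambda\,\mb 1_{\psi(O_G\cap K_3)}\;.
\]
Let $\lambda\uparrow\infty$, then $s\downarrow0$, and minimize over the free values $v_G$. These operations preserve tameness. Thus $\Phi_N$ is within a factor $e^{C_0\epsilon}$ of a definable function of $N$.

We claim that, for $N$ large,
\begin{equation}\label{e17}
e^{-C_0\epsilon}N^{d-2}\Phi_N\le\widehat\Cap_N(A,B)\le\Cap_N(A,B)\le e^{C_0\epsilon}N^{d-2}\Phi_N\;.
\end{equation}

\smallskip\noindent{\bf Step 2: Upper bound.}
Let $f$ be admissible for $\Phi_N$, with $0\le f\le1$. For $x\in\Xi_N\cap K_2$, let $f_N(x)$ be the mean of $f$ on $x+[0,1/N]^d$. Let $f_N=v_G$ on $O_G\setminus K_2$, and $f_N=0$ elsewhere.

The function $NF$ varies by at most $C_0\epsilon$ on each cube. By Jensen's inequality, the edges with both ends in $K_2$ contribute to $D_N(f_N)$ at most $e^{C_0\epsilon}N^{d-2}\int_{K_3}e^{-NF}|\nabla f|^2$. Along any other edge, either $f_N$ is constant or $F\ge H+\eta/2$.

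The function $f_N$ has the required value on $W_a$ if $a\in A\cup B$ and $h_a<H$. If $h_a\ge H$, we reset it to the required value on $W_a$, at a cost of at most $CN^de^{-N(H+\epsilon_0)}$. By \eqref{e16}, both errors are negligible.

\smallskip\noindent{\bf Step 3: Lower bound.}
Let $f$ be the minimizer for $\widehat\Cap_N(A,B)$. For each $G$, put $v_G=f(x^a_N)$, where $M_a\subset G$ and $a$ is taken in $A\cup B$ whenever possible. Let $\bar f=v_G$ on $\hat O_G$. For every compact set $K\subset\hat O\cap\{F\ge H-\eta\}$,
\begin{equation}\label{e18}
\sum_{x\in K\cap\Xi_N}\mu_N(x)\,[f(x)-\bar f(x)]^2\le C\,D_N(f)\;.
\end{equation}

Indeed, the trajectories issued from $K$ reach the level $H-2\eta$ in bounded time, and $F$ decreases along them at a rate bounded below. Following them, we obtain lattice paths $x=x_0,\dots,x_m$ such that $F(x_k)\le F(x)+(C-ck)/N$. By the Schwarz inequality,
\[
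\mu_N(x)\,[f(x)-f(x_m)]^2\le C\sum_ke^{-ck/2}\,\mu_N(x_k)\,[f(x_{k+1})-f(x_k)]^2\;.
\]
A given edge is the $k$-th edge of at most $C(k+1)^d$ paths, so that the sum over $x$ is bounded by $CD_N(f)$. The point $x_m$ lies in the connected set $G\cap\{F<H-3\eta/2\}$. By \eqref{e15}, $\mu_N(x)[f(x_m)-v_G]^2\le CN^de^{-N\eta/2}D_N(f)$. This proves \eqref{e18}.

Let $\zeta$ be a Lipschitz function with values in $[0,1]$, equal to $1$ near $\overline O$, and with compact support in $\hat O$. By \eqref{e18}, $\tilde f=(1-\zeta)f+\zeta\bar f$ satisfies $D_N(\tilde f)\le(1+C/N)D_N(f)$. The multilinear interpolation of $\tilde f$, cut off away from $K_3$, is admissible for $\Phi_N$. By convexity, its energy is at most $e^{C_0\epsilon}N^{2-d}D_N(\tilde f)$. This proves \eqref{e17}.

\smallskip\noindent{\bf Step 4: Conclusion.}
Let $s_N=\Cap_N(A,B)$. We have shown that for every $\epsilon>0$ there is a definable $\varphi_\epsilon$ such that $|\log(s_N/\varphi_\epsilon(N))|\le\epsilon$ for $N$ large. Since $\varphi_\epsilon/\varphi_1$ converges, $\log(s_N/\varphi_1(N))$ is a Cauchy sequence. Hence $s_N\in\bb H$.

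The same argument applies to $\pi_N(a)$. This sequence is within a factor $e^{C_0\epsilon}$ of $N^d\int_{K_2\cap W_a}e^{-NF}$, and the integral is tame after transport by $\psi$, by Lemma \ref{l2}.

Finally, write $e^{NH}s_N=[1+o_N(1)]\varphi(N)$ with $\varphi$ definable. The function $t\varphi'(t)/\varphi(t)$ has a limit $\alpha$, which is finite by \eqref{e16}. Thus $\mf l(t)=t^{-\alpha}\varphi(t)$ is slowly varying. \qed

\section{Proof of Theorem \ref{t2}}\label{s7}

Let $\hat S=\{x^a_N:a\in S\}$, let $\tau$ be the hitting time of $\hat S$, and let $V_a(x)=\mb P_x[X_N(\tau)=x^a_N]$. Define conductances $c_N(a,b)\ge0$ by
\[
Q_N(u)=D_N\Big(\sum_au_aV_a\Big)=\sum_{a<b}c_N(a,b)\,(u_a-u_b)^2\;.
\]
The capacities of this network are the $\widehat\Cap_N(A,B)$. By \eqref{e17}, $\widehat\Cap_N/\Cap_N\to1$.

Since $1/\widehat\Cap_N(a,b)$ satisfies the triangle inequality, the relation of Section 2.B is transitive. For $a$, $b$ in different classes, $c_N(a,b)\le\widehat\Cap_N(a,b)\le C\gamma_N$. Each capacity in \eqref{e1} is thus $O(\gamma_N)$. By Theorem \ref{t1}, the limit \eqref{e1} exists, and
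\begin{equation}\label{e19}
\bs c(A,B)=\lim_{N\to\infty}\frac1{\gamma_N}\sum_{a\in A,\,b\in B}c_N(a,b)\;.
\end{equation}

Let $\mc L_N$ be the generator on $S$ with rates $c_N(a,b)/\pi_N(a)$, and let $t_N=N^{5d}$.

\begin{lemma}\label{l6}
Uniformly in $x\in\Xi_N$, $b\in S$ and $t\ge t_N$,
\[
\mb P_x[X_N(t)\in\ms E_N(b)]=\sum_{a\in S}V_a(x)\,e^{t\mc L_N}(a,b)+o_N(1)\;.
\]
\end{lemma}

\begin{proof}
For $x\notin\hat S$, \eqref{e15} gives $\Cap_N(x,\hat S)\ge cN^{-d}\mu_N(x)$. Hence
\[
\max_x\mb E_x[\tau]\le\sum_{y\notin\hat S}\frac{\mu_N(y)}{\Cap_N(y,\hat S)}\le CN^{2d}\;.
\]
Recall the renewal bound $V_a(x)\le\Cap_N(x,x^a_N)/\Cap_N(x,\hat S)$. If a component of $\{F<h\}$ contains exactly one of the points $x$, $x^a_N$, it yields
\begin{equation}\label{e20}
V_a(x)\le CN^{2d}e^{-N[h-F(x)]}\;.
\end{equation}
It follows that $V_a\to1$ uniformly on $\ms E_N(a)$, and that the sum of $\mu_NV_a$ outside $\ms E_N(a)$ is $o(\pi_N(a))$. By \eqref{e15}, the rates of $\mc L_N$ are exponentially small.

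Let $f_t(x)=\mb P_x[X_N(t)\in\ms E_N(b)]$, $u_a(t)=f_t(x^a_N)$, and $U_a(t)=\pi_N(a)^{-1}\sum_x\mu_NV_af_t$. A summation by parts gives $U'=\mc L_Nu$. In particular, $U(t_N)=U(0)+o_N(1)=\mb 1_b+o_N(1)$.

The jump rates of $X_N$ are bounded, so that its semigroup is a Poisson mixture of the powers of a stochastic matrix. This gives $\|L_Nf_t\|_\infty\le Ct^{-1/2}$. By Dynkin's formula at time $\tau$, uniformly in $t\ge t_N$,
\[
f_t=\sum_au_a(t)V_a+o_N(1)\;,\qquad\text{and therefore}\qquad U(t)=u(t)+o_N(1)\;.
\]
Now
\[
U(t)=e^{(t-t_N)\mc L_N}U(t_N)+\int_{t_N}^t\mc L_Ne^{(t-s)\mc L_N}\,[u(s)-U(s)]\,ds\;.
\]
By reversibility, each entry of $e^{s\mc L_N}$ is a linear combination of at most $\ell$ real exponentials. It takes values in $[0,1]$ and has at most $\ell$ intervals of monotonicity, so that its total variation is at most $\ell$. The integral is therefore $o_N(1)$. Since $t_N\|\mc L_N\|\to0$, the lemma follows.
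\end{proof}

Denote by $\mc L$ the generator with rates \eqref{e2}.

\begin{lemma}\label{l7}
For $A,B\in\Omega_*$, $a\in A$ and $t>0$, $(e^{t\beta_N\mc L_N}\mb 1_B)(a)\to e^{t\mc L}(A,B)$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$. Let $g=\mb 1_B$ and $u=(\lambda-\beta_N\mc L_N)^{-1}g$. Then $0\le u\le1/\lambda$, and
\begin{equation}\label{e21}
\frac{\pi_N(a)}{\pi_N(A_0)}\,(\lambda u_a-g_a)+\sum_b\frac{c_N(a,b)}{\gamma_N}\,(u_a-u_b)=0\;.
\end{equation}
Let $A$ be any vertex of $\Omega$, and let $g_A$ be the value of $g$ on $A$. Multiply \eqref{e21} by $u_a-g_A/\lambda$ and sum over $a\in A$. The conductances leaving $A$ are $O(\gamma_N)$, so that
\[
\lambda\sum_{a\in A}\frac{\pi_N(a)}{\pi_N(A_0)}\,(u_a-g_A/\lambda)^2+\frac{Q_N(u\mb 1_A)}{\gamma_N}\le C\;.
\]
For $a\ne a'\in A$ this gives $(u_a-u_{a'})^2\le C\gamma_N/\widehat\Cap_N(a,a')\to0$.

Any limit point of $u$ thus has a constant value $u_A$ on $A$, and $\lambda u_A=g_A$ if $\bs\mu(A)=\infty$. If $\bs\mu(A)<\infty$, summing \eqref{e21} over $A$ and using \eqref{e19} gives
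\[
\bs\mu(A)\,(\lambda u_A-g_A)+\sum_{A'\in\Omega}\bs c(A,A')\,(u_A-u_{A'})=0\;.
\]
The limit point is therefore harmonic on $\Omega\setminus\Omega_*$, and it solves $(\lambda-\mc L)u=g$ on $\Omega_*$. This proves the convergence of the Laplace transforms.

By the inequality of Borwein and Erd\'elyi \cite{be}, a real exponential sum $\varphi(t)=a_0+\sum_{j=1}^\ell a_je^{\lambda_jt}$ satisfies $|\varphi'(t)|\le(2\ell-1)t^{-1}\sup_{[0,2t]}|\varphi|$. The functions in the statement are thus equicontinuous on compact subsets of $(0,\infty)$, and they converge pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $a$ belongs to a vertex of $\Omega$, then $h_a<H(a,b)\le H_i$ for some $b$. Hence $\beta_N$ grows exponentially, and $\ms E_N(A)\subset\ms W^A_N$ for $A\in\Omega$. By \eqref{e20} with $h=H_i$, $\sum_{a\in A}V_a\to1$ uniformly on $\ms W^A_N$. Lemmas \ref{l6} and \ref{l7} give, for $A,B\in\Omega_*$ and $t>0$,
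\[
\lim_{N\to\infty}\max_{x\in\ms W^A_N}\Big|\,\mb P_x[X_N(t\beta_N)\in\ms E_N(B)]-e^{t\mc L}(A,B)\Big|=0\;.
\]
The limits add up to $1$, so that we may replace $\ms E_N(B)$ by $\ms W^B_N$. The convergence of the finite-dimensional distributions follows from the Markov property.

Integrating in $t$, we see that $(\lambda-\beta_NL_N)^{-1}\mb 1_{\ms W^B_N}$ converges to $((\lambda-\mc L)^{-1}\mb 1_B)(A)$, uniformly on $\ms W^A_N$. By \cite[Theorem 2.3]{lms}, this resolvent condition implies two facts. The projected trace of the rescaled chain on $\bigcup_{A\in\Omega_*}\ms W^A_N$ converges in the Skorohod topology to the chain generated by $\mc L$, and the time spent outside this set is negligible. By \cite[Theorem 5.1]{lan}, these two facts imply the convergence in the soft topology.
\end{proof}

\section{Proof of Proposition \ref{p1}}\label{s8}

\noindent{\bf (a)} A computation shows that the critical points are the origin and the non-degenerate minima $(\pm y_0^{3/2},y_0)$, where $y_0=(3b/4)^{1/2}$. Averaging over squares and interpolating, as in Section \ref{s6}, change energies by bounded factors. It is therefore enough to estimate $\int e^{-NF}|\nabla f|^2$.

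Define $y_*>0$ by $Ny_*^6=\frac16\log N$, and let $I=[y_*,y_*+N^{-1/6}]$. On $I$ we have $Ny^6=[\frac16+o(1)]\log N$.

For the upper bound take $f=f_1(x)f_2(y)$. Here $f_1$ goes linearly from $-1$ to $1$ on $\{|x|\le N^{-1/4}\}$, $f_2$ goes linearly from $0$ to $1$ on $I$, and both are constant on either side. Thus $f=\pm1$ on the two wells. Since $\int e^{-N(x^2-y^3)^2}dx\le CN^{-1/4}$, the derivative in $y$ contributes at most
\[
N^{1/3}\,N^{-1/4}\,N^{-1/6}\,N^{b/6+o(1)}\;.
\]
On the support of $\partial_xf$ we have $x^2=o(y^3)$, so that $F\ge[1-b-o(1)]y^6$. This derivative contributes at most
\[
N^{1/2}\,N^{-1/4}\,N^{-1/6}\,N^{-(1-b)/6+o(1)}\;.
\]
Both expressions are equal to $N^{(2b-1)/12+o(1)}$.

For the lower bound, let $f$ be equal to $0$ near one minimum and to $1$ near the other. For $s\in[0,N^{-1/4}]$ and $y_1\in I$, consider the following path. It descends along $x=-(y^{3/2}+s)$ from $y_0$ to $y_1$, crosses horizontally, and climbs along $x=y^{3/2}+s$ back to $y_0$. Averaging over $(s,y_1)$ gives $1\le\int(\rho_1+\rho_2)|\nabla f|$, where $\rho_1$ and $\rho_2$ are as follows.

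The density $\rho_1\le N^{1/6}$ is carried by a horizontal strip of area $N^{-5/12+o(1)}$, on which $e^{NF}\le N^{(1-b)/6+o(1)}$. The density $\rho_2\le CN^{1/4}$ is carried by two bands of width $N^{-1/4}$ over $[y_*,y_0]$, on which $F\le-[b-o(1)]y^6+y^8$. Hence
\[
\int(\rho_1+\rho_2)^2e^{NF}\le N^{(1-2b)/12+o(1)}\;,
\]
and the Schwarz inequality concludes.

\smallskip\noindent{\bf (b)} Let $\sigma(s)=s\exp\{\frac12\sin\log s\}$, an increasing function. On $\Xi=(-3,3)$, choose $F\in C^\infty$ satisfying (H1), whose only critical points are non-degenerate minima at $0$, $\pm2$ and maxima at $\pm1$. We require that, for small $s$,
\[
F(-1+s)=-e^{-1/|s|}\;,\qquad F(1+s)=-e^{-1/\sigma(|s|)}\;.
\]
The probability in question is $R_-/(R_-+R_+)$, where $R_\pm$ is the sum of $e^{N[F(x)+F(y)]/2}$ over the edges between $0$ and $\pm2$.

Fix $\eta>0$. The function $\exp\{-Ne^{-1/r}\}$ tends to $1$ for $r\le(1-\eta)/\log N$, and is smaller than any power of $1/N$ for $r\ge(1+\eta)/\log N$. Hence, with $s_N=\sigma^{-1}(1/\log N)$,
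\[
R_-=[2+o_N(1)]\,N\sigma(s_N)\;,\qquad R_+=[2+o_N(1)]\,Ns_N\;.
\]
The sequence $\log s_N$ tends to $-\infty$ with vanishing increments. The limit points of $R_-/R_+$ therefore fill the interval $[e^{-1/2},e^{1/2}]$. \qed

\end{document}
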